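\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\n}[1]{\left\Vert #1\right\Vert}

\title{Lifting from $\mathrm{SL}_n(\mathbb{Z}/q\mathbb{Z})$ without Bohr sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F06; Secondary: 11J25, 20H05}
\keywords{Strong approximation, big holes, power residues, radicals}

\begin{document}

\begin{abstract}
Kamber and Varj\'u proved that for every $q$, some element of $\SL_n(\Z/q\Z)$ has no lift to $\SL_n(\Z)$ of norm below $q^{2-o(1)}$, and that all elements have lifts of norm $O(q^2\log q)$. We give short proofs of both results, and of their theorem on small residues with large $n$-th roots.

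Their analysis of Bohr sets is replaced by one application of the pigeon-hole principle in a ring generated by real radicals. Our proof of the upper bound also saves a factor $\log\log q$.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $n\ge2$. All constants are allowed to depend on $n$. A \emph{lift} of $x\in\SL_n(\Z/q\Z)$ is a matrix $\gamma\in\SL_n(\Z)$ that reduces to $x$. Lifts always exist, and we are interested in how small their operator norm $\n{\gamma}$ can be made.

For a typical $x$, the answer is predicted by counting. The group $\SL_n(\Z/q\Z)$ has $q^{n^2-1+o(1)}$ elements, and the number of elements of $\SL_n(\Z)$ of norm at most $T$ has order $T^{n^2-n}$ \cite{DRS}. So most $x$ need a lift of norm at least $q^{1+1/n-o(1)}$. For square-free $q$, the work of Assing and Blomer \cite{AB} and of Jana and Kamber \cite{JK} shows that this exponent suffices for almost all $x$.

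For the worst $x$, the exponent is $2$. This is the content of the next two theorems, which are due to Kamber and Varj\'u \cite[Theorems 1.2 and 1.3]{KV}, apart from the last sentence of the second.

\begin{theorem}\label{thm:lower}
Given $\epsilon>0$, there is $c=c(n,\epsilon)>0$ with the following property. For each $q\ge1$, some $x\in\SL_n(\Z/q\Z)$ has the property that all its lifts $\gamma$ satisfy $\n{\gamma}\ge cq^{2-\epsilon}$.
\end{theorem}

\begin{theorem}\label{thm:upper}
There is $C=C(n)$ such that for $q\ge2$, each element of $\SL_n(\Z/q\Z)$ has a lift of norm at most $Cq^2\log q$. For $q\ge3$, the factor $\log q$ may be replaced by $\log q/\log\log q$.
\end{theorem}

The problem goes back to Sarnak \cite{Sar}, who treated $n=2$. He obtained the upper bound with a higher power of $\log q$, and the lower bound for $q$ a power of $2$. The main difficulty overcome in \cite{KV} is the lower bound for an arbitrary modulus. It is deduced there from the following result, in which $|a|$ is the least absolute value of an integer in the residue class $a$.

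\begin{theorem}[{\cite[Theorem 1.5]{KV}}]\label{thm:roots}
Given $k>0$, there is $C=C(n,k)$ such that for each $q\nmid n$, some $\beta\in(\Z/q\Z)^\times$ satisfies
\[
|\beta^n|<C\qquad\text{and}\qquad|n\beta|>C^{-1}q^{1-1/k}.
\]
\end{theorem}

The finitely many $q$ dividing $n$ have to be left out, since $n\beta=0$ for them.

The aim of this note is to give simpler proofs of these three theorems. No result of \cite{KV} is assumed. Beyond basic algebra, we use Chebyshev's estimate in the weak form that the $j$-th prime is $O(j^2)$. For Theorem \ref{thm:roots} only, we also use that there are infinitely many primes $p\equiv1\bmod n$.

\subsection{Outline of the proofs}

We keep the starting point of \cite{KV}. A unit $\beta$ modulo $q^2$ with $|\beta^n|$ small and $|n\beta|$ large gives a diagonal element with no small lift. One looks for $\beta$ among the products $\beta_1^{a_1}\cdots\beta_m^{a_m}$, where the $\beta_i$ are modular $n$-th roots of small integers $\alpha_i$. To show that one of these products is large, Kamber and Varj\'u approximate a Bohr set by a generalized arithmetic progression, using the discrete John theorem. They then represent the $\beta_i$ by integer matrices, prove that these commute, and diagonalize them.

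Our argument takes the place of all these steps. For a modulus $q$, the $\beta_i$ define a homomorphism
\[
\varphi\colon R=\Z[\alpha_1^{1/n},\ldots,\alpha_m^{1/n}]\to\Z/q\Z.
\]
The ring $R$ has rank $D=n^m$, so the kernel contains some $\xi\ne0$ with coefficients at most $q^{1/D}$. Lift $n\varphi$ to a non-zero linear form $\lambda\colon R\to\Z$ by taking least residues on the basis of monomials. On the ideal $\xi R$, this form is divisible by $q$, and it is not identically zero because the ideal has finite index. This forces $\lambda$ to have a coefficient of size about $q^{1-1/D}$ or more.

The idea of playing a short relation, found by the pigeon-hole principle, against a family of least residues is not new. We know it from Konyagin's work on Gauss sums \cite{Kon}, where it is applied to the powers of a single residue. The rank of $R$ is given by a theorem of Besicovitch \cite{Bes}, for which we include the well-known proof by traces.

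There is a second saving. Theorem \ref{thm:lower} needs only $|\beta^n|\le q^{o(1)}$, and for this all moduli can be treated alike. The division into two cases made in \cite{KV} is needed only to get the constant bound in Theorem \ref{thm:roots}.

For Theorem \ref{thm:upper}, we follow \cite{Sar,KV} in lifting $n-1$ rows first and then solving for the last one. We choose the rows one at a time at random, and a single union bound handles every $n$. There is no induction on the dimension and no preliminary adjustment at small primes. The treatment of large primes is in the manner of Ekedahl's sieve \cite{Eke}. The quantity $\log q/\log\log q$ has its counterpart in the work of Erd\H{o}s \cite{Erd} on coprime pairs near a given pair of integers.

\subsection{Organisation of the note}

Section \ref{sec:diagonal} links lifts with $n$-th roots. Theorems \ref{thm:lower} and \ref{thm:roots} are proved in Section \ref{sec:roots}. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}, which can be read on its own.

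\subsection{Notation}

We write $\omega(q)$ for the number of distinct primes dividing $q$, and $N(q)$ for the index of the subgroup of $n$-th powers in $(\Z/q\Z)^\times$. The group $(\Z/p^e\Z)^\times$ is cyclic for odd $p$ and is generated by two elements for $p=2$. Hence
\begin{equation}\label{eq:index}
N(q)\le n^{\omega(q)+1}.
\end{equation}
The standard basis of $\Z^n$ is $e_1,\ldots,e_n$.

\section{Constraining the Lifts of Diagonal Elements}\label{sec:diagonal}

The following is \cite[Lemma 2.1]{KV}. We recall its short proof.

\begin{lemma}\label{lem:diagonal}
Let $q\ge2$, $\beta\in(\Z/q^2\Z)^\times$ and $\alpha=\beta^n$. Let $x\in\SL_n(\Z/q\Z)$ be the reduction of $\diag(\alpha^{-1}\beta,\beta,\ldots,\beta)$. Then all lifts $\gamma$ of $x$ satisfy
\[
\n{\gamma}\ge\frac{|n\beta|}{n|\alpha|}.
\]
\end{lemma}

\begin{proof}
Over $\Z/q^2\Z$, the matrix $\beta^{-1}\diag(\alpha,1,\ldots,1)\gamma$ has determinant $1$ and is of the form $I+qY$. As $\det(I+qY)=1+q\tr Y$, its trace is $n$. In other words,
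\[
\alpha\gamma_{11}+\gamma_{22}+\cdots+\gamma_{nn}\equiv n\beta\mod q^2.
\]
Since $|\gamma_{ii}|\le\n{\gamma}$ and $|\alpha|\ge1$, we get $|n\beta|\le n|\alpha|\n{\gamma}$.
\end{proof}

\section{Producing Large $n$-th Roots}\label{sec:roots}

Theorems \ref{thm:lower} and \ref{thm:roots} both come from the next statement.

\begin{prop}\label{prop:main}
Let $q\nmid n$ and $m\ge1$, and put $D=n^m$. Suppose that more than $mN(q)$ of the primes up to $P$ do not divide $q$. Then some $\beta\in(\Z/q\Z)^\times$ satisfies
\[
|\beta^n|\le P^{n^2m}\qquad\text{and}\qquad|n\beta|\ge\frac{q^{1-1/D}}{DP^{nm}}.
\]
\end{prop}

We need one classical fact, whose proof is postponed to Section \ref{sec:radicals}.

\begin{lemma}[Besicovitch]\label{lem:radicals}
Let $p_0,\ldots,p_m$ be distinct primes, and let $\theta_i=(p_ip_0^{n-1})^{1/n}\in\R_{>0}$ for $1\le i\le m$. Then the $n^m$ monomials $\theta_1^{a_1}\cdots\theta_m^{a_m}$ with $0\le a_i<n$ are linearly independent over $\Q$.
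\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By hypothesis, some coset of the $n$-th powers in $(\Z/q\Z)^\times$ contains $m+1$ distinct primes $p_0,\ldots,p_m\le P$. For $1\le i\le m$, the integer $\alpha_i=p_ip_0^{n-1}$ is then congruent to $\beta_i^n$ for some $\beta_i\in(\Z/q\Z)^\times$. Put $H=\alpha_1\cdots\alpha_m\le P^{nm}$.

Let $\theta_i=\alpha_i^{1/n}$, and let $\cM$ be the set of $D$ monomials in Lemma \ref{lem:radicals}. A product of two elements of $\cM$ is an element of $\cM$ times a positive integer at most $H$. By the lemma, $\cM$ is a $\Z$-basis of the ring $R=\Z[\theta_1,\ldots,\theta_m]\subset\R$. Thus
\[
R\cong\Z[X_1,\ldots,X_m]/(X_1^n-\alpha_1,\ldots,X_m^n-\alpha_m),
\]
and there is a ring homomorphism $\varphi\colon R\to\Z/q\Z$ with $\varphi(\theta_i)=\beta_i$.

Define a $\Z$-linear map $\lambda\colon R\to\Z$ by letting $\lambda(\mu)$, for $\mu\in\cM$, be an integer of least absolute value in the class $n\varphi(\mu)$. Then $\lambda\equiv n\varphi\bmod q$ on all of $R$. In particular $\lambda(1)\ne0$, as $q\nmid n$.

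More than $q$ elements of $R$ have all their coordinates in $[0,q^{1/D}]$, so two of them have the same image under $\varphi$. Their difference is an element
\[
\xi=\sum_{\mu\in\cM}c_\mu\mu\ne0\qquad\text{with}\qquad\varphi(\xi)=0,\quad|c_\mu|\le q^{1/D}.
\]
Multiplication by $\xi$ is injective, so $\xi R$ has finite index in $R$, and $\lambda$ cannot vanish on it. Choose $\nu\in\cM$ with $\lambda(\xi\nu)\ne0$. This integer is congruent to $n\varphi(\xi)\varphi(\nu)=0$ modulo $q$. Therefore
\[
q\le|\lambda(\xi\nu)|\le\sum_{\mu\in\cM}|c_\mu|\,|\lambda(\mu\nu)|\le Dq^{1/D}H\max_{\mu\in\cM}|\lambda(\mu)|.
\]

Take $\beta=\varphi(\mu)$ for a monomial $\mu$ attaining the maximum. Then $\beta$ is a unit, and $|n\beta|=|\lambda(\mu)|\ge q^{1-1/D}/(DH)$. Finally, $\beta^n$ is the class of the positive integer $\mu^n\le H^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
All lifts have norm at least $1$, so we may assume that $q$ is large. Fix $m\ge1$ with $2/n^m<\epsilon$. From $\omega(q)!\le q$ we get $n^{\omega(q)}=q^{o(1)}$, and so $N(q^2)=q^{o(1)}$ by \eqref{eq:index}. Let $P$ be the $j$-th prime, where $j=mN(q^2)+\omega(q)+1$. Then $P=O(j^2)=q^{o(1)}$, and Proposition \ref{prop:main} applies with the modulus $q^2$. It gives $\beta\in(\Z/q^2\Z)^\times$ with
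\[
|\beta^n|\le q^{o(1)}\qquad\text{and}\qquad|n\beta|\ge q^{2-2/n^m-o(1)}.
\]
Now apply Lemma \ref{lem:diagonal}.
\end{proof}

\subsection{Independence of radicals}\label{sec:radicals}

\begin{proof}[Proof of Lemma \ref{lem:radicals}]
Let $u$ be the ratio of two monomials with different exponent vectors. Then $u>0$ and $u^n\in\Q$. For some $i\ge1$, the exponent of $p_i$ in $u^n$ is not divisible by $n$, so $u$ has degree $d\ge2$ over $\Q$. All conjugates of $u$ have absolute value $u$, and taking their product shows that $u^d\in\Q$. The minimal polynomial of $u$ is therefore $X^d-u^d$, and $u$ has trace $0$.

Given a rational relation $\sum c_\mu\mu=0$ among the monomials, divide it by any one of them, say $\nu$, and take the trace from $K=\Q(\theta_1,\ldots,\theta_m)$ to $\Q$. What remains is $[K:\Q]c_\nu=0$.
\end{proof}

The proof of Theorem \ref{thm:lower} is now complete.

\subsection{Keeping the $n$-th power bounded}

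For Theorem \ref{thm:roots}, the parameter $P$ must be independent of $q$. This is arranged by a dichotomy taken from \cite[Section 3]{KV}.

\begin{lemma}\label{lem:dichotomy}
For all positive integers $k$ and $q$, one of the following holds.
\begin{enumerate}
\item Some $\beta\in(\Z/q\Z)^\times$ has $\beta^n=1$ and $|n\beta|\ge q^{1-1/k}-n$.
\item $N(q)\le n^{k+\omega(n)}$, and fewer than $k$ primes $p\equiv1\bmod n$ divide $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set of primes $p\mid q$ with $p\nmid n$ and $\gcd(p-1,n)>1$.

If $|S|\ge k$, then for some $p\in S$, the exact power $d$ of $p$ dividing $q$ is at most $q^{1/k}$. Choose $\beta$ to be $1$ modulo $q/d$, and an $n$-th root of unity other than $1$ modulo $d$. Then $n\beta-n$ is a non-zero multiple of $q/d$ in $\Z/q\Z$, which gives (1).

Suppose $|S|<k$. The factors $(\Z/p^e\Z)^\times$ of $(\Z/q\Z)^\times$ with $p\notin S$ and $p\nmid n$ have order prime to $n$, so they do not contribute to $N(q)$. The product of the other factors is generated by at most $k+\omega(n)$ elements. Also, $S$ contains every prime $p\equiv1\bmod n$ that divides $q$. This gives (2).
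\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
We may take $k$ to be an integer with $k\ge2$. For $q$ bounded in terms of $n$ and $k$, the choice $\beta=1$ works. For larger $q$, we are done in case (1) of Lemma \ref{lem:dichotomy}. In case (2), let $P$ be the $(kn^{k+\omega(n)}+k)$-th prime congruent to $1$ modulo $n$. More than $kN(q)$ primes up to $P$ do not divide $q$, and Proposition \ref{prop:main} with $m=k$ finishes the proof, since $n^k\ge k$.
\end{proof}

\begin{remark}
The estimates are explicit, so $k$ may grow with $q$. For large $q$, let $k=\lceil(\log q/\log\log q)^{1/2}\rceil$, and let $m=O(\log\log q)$ be least with $n^m\ge k$. Apply Lemma \ref{lem:dichotomy} to $q^2$. In case (2), the prime $P$ in the proof of Theorem \ref{thm:lower} has $\log P=O(k)$. In either case, Lemma \ref{lem:diagonal} gives an element all of whose lifts have norm at least
\[
q^{2-2/k}e^{-O(mk)}\ge q^2\exp\bigl(-C\sqrt{\log q\log\log q}\,\bigr).
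\]
\end{remark}

\section{Constructing Lifts to $\SL_n(\Z)$}\label{sec:upper}

The work in Theorem \ref{thm:upper} lies in the following version of \cite[Proposition 4.1]{KV}, which we prove in Section \ref{sec:rows}.

\begin{prop}\label{prop:rows}
There is $C_0=C_0(n)$ such that the following is true for all integers $q,T\ge2$ with $T\log T\ge C_0\log q$. The first $n-1$ rows of any $x\in\SL_n(\Z/q\Z)$ are the reductions of vectors $v_1,\ldots,v_{n-1}\in\{1,\ldots,qT\}^n$ that are linearly independent modulo every prime.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $T$ and $v_1,\ldots,v_{n-1}$ be as in the proposition. Define $c\in\Z^n$ by $\langle c,y\rangle=\det(v_1,\ldots,v_{n-1},y)$. No prime divides all entries of $c$, so $\langle c,w\rangle=1$ for some $w\in\Z^n$. Let $y_0\in\Z^n$ reduce to the last row of $x$. Then $\langle c,y_0\rangle\equiv1\bmod q$, so
\[
y=y_0+(1-\langle c,y_0\rangle)w
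\]
has the same reduction and satisfies $\langle c,y\rangle=1$. Thus the matrix $\gamma$ with rows $v_1,\ldots,v_{n-1},y$ is a lift of $x$.

Since $c$ is orthogonal to the $v_i$, we can write $y=c/\n{c}_2^2+\sum t_iv_i$ with $t_i\in\R$. Subtracting integer multiples of the $qv_i$ from $y$ leaves $\gamma$ a lift of $x$, so we may assume that $|t_i|\le q/2$. As $\n{c}_2\ge1$, all entries of $\gamma$ are then at most $nq^2T$ in absolute value, and $\n{\gamma}\le n^2q^2T$.

For a large constant $C_1$, the choice $T=\lceil C_1\log q\rceil$ is admissible. For $q\ge3$, so is $T=\lceil C_1\log q/\log\log q\rceil$, because then $T\ge\sqrt{\log q}$ and hence $T\log T\ge\frac12C_1\log q$.
\end{proof}

\subsection{Choosing the rows one at a time}\label{sec:rows}

\begin{proof}[Proof of Proposition \ref{prop:rows}]
Suppose that $v_1,\ldots,v_r$ have been chosen, where $0\le r\le n-2$, and let $V_p\subset(\Z/p\Z)^n$ be their span modulo a prime $p$. Pick $v\in\{1,\ldots,qT\}^n$ uniformly at random among the vectors that reduce to row $r+1$ of $x$. Call $p$ \emph{bad} if $v\bmod p$ lies in $V_p$. It suffices to show that with positive probability no prime is bad, for then we can take $v_{r+1}=v$.

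A prime dividing $q$ is never bad, because $x$ is invertible. From now on we consider only $p\nmid q$. The coordinates of $v$ are independent, and each is uniform on a progression with $T$ terms and difference $q$. So a coordinate falls in a given class modulo $p$ with probability at most $\lceil T/p\rceil/T$.

First let $p\le T$. On $V_p$, some $r$ coordinates determine the remaining $n-r\ge2$. Hence the probability that there is a bad $p\le T$ is at most
\begin{equation}\label{eq:small}
\sum_{p\le T}\Big(\frac1p+\frac1T\Big)^2\le\sum_{j=2}^T\Big(\frac1{j^2}+\frac3{jT}\Big)\le\frac23+\frac{3\log T}T.
\end{equation}

Now let $p>T$. Each $V_p$ omits some $e_i$. We fix $i$ and bound the probability of the event $E_i$ that there is a bad $p>T$ with $e_i\notin V_p$.

Since $r+1<n$, the vectors $v_1,\ldots,v_r,e_i$ lie in a hyperplane of $\Q^n$ that has a basis $w_1,\ldots,w_{n-1}$ taken from $v_1,\ldots,v_r,e_1,\ldots,e_n$. The linear form $f(v)=\det(w_1,\ldots,w_{n-1},v)$ is non-zero, so $f(v)=0$ with probability at most $1/T$. As $f$ vanishes on $v_1,\ldots,v_r$, every bad prime divides $f(v)$. As it vanishes on $e_i$, it does not involve the $i$-th coordinate of $v$.

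Condition on the other coordinates, and suppose that $f(v)\ne0$. Since $|f(v)|\le n!(qT)^n$, at most $\log(n!(qT)^n)/\log T$ primes $p>T$ divide $f(v)$. Such a prime with $e_i\notin V_p$ is bad for at most one class modulo $p$ of the $i$-th coordinate, hence with probability at most $1/T$. It follows that
\begin{equation}\label{eq:large}
\mathbb{P}(E_i)\le\frac1T\Big(1+\frac{\log(n!(qT)^n)}{\log T}\Big)=O\Big(\frac1T+\frac{\log q}{T\log T}\Big).
\end{equation}

If $C_0$ is large, then $T$ is large and $\log q/(T\log T)$ is small. The sum of \eqref{eq:small} and the $n$ bounds \eqref{eq:large} is then less than $1$.
\end{proof}

\end{document}
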